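\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Ncal}{{\mathcal N}}
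\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\co}{\operatorname{\overline{co}}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Adiv}{A_{\mathrm{div}}}

\title{A composite Ville theorem without uniformity,\\
and the exact composite strong law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruf, Larsson, Koolen and Ramdas proved that some e-process for a family $\Pcal$ explodes on a set $A$ exactly when $A$ can be detected by stopping times whose false-alarm probabilities are small uniformly over $\Pcal$. We replace the uniform condition by a pointwise one: it is necessary and sufficient that a Borel--Cantelli series converge under each limit point of $\Pcal$ separately. For i.i.d.\ families, only countably additive limit laws are needed. This yields necessary and sufficient conditions for the composite laws of Kolmogorov, Marcinkiewicz--Zygmund and Hartman--Wintner, and answers a question left open by those authors. For dominated families the condition is purely measure-theoretic: an e-process explodes on every sequence violating the law if and only if the law holds almost surely throughout the closed convex hull of $\Pcal$. We show that this last equivalence is false without domination, and that it is false for general tail events even in coin tossing.
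\end{abstract}

\section{Introduction}

Ville \cite{Ville} showed that the nullsets of a probability measure on a space of sequences are the events on which some nonnegative martingale tends to infinity. Ruf, Larsson, Koolen and Ramdas \cite{RLKR} extended this to an arbitrary family $\Pcal$ of probability measures on a filtered space. A \emph{$\Pcal$-e-process} is a nonnegative adapted process $E$ with $\E_\P[E_\tau]\le1$ for all $\P\in\Pcal$ and all stopping times $\tau$, where $E_\infty=\limsup_t E_t$. It is a \emph{witness} for a set $A$ if $E_t\to\infty$ at every point of $A$. Their main result \cite[Theorem~3.1]{RLKR} is that
\begin{quote}
a set $A$ has a witness if and only if $\nu(A)=0$.
\end{quote}
Here $\nu$ is their \emph{inverse capital measure}, an infimum over stopping times:
\begin{equation}\label{eq:nu}
\nu(A)=\inf_{\tau\colon A\subseteq\{\tau<\infty\}}\ \sup_{\P\in\Pcal}\ \P(\tau<\infty).
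\end{equation}

Ville's theorem turns any almost sure statement into a betting strategy. The composite version asks for more, namely an estimate that is uniform over $\Pcal$, and it does not say when such an estimate exists. The strong law of large numbers (SLLN) is the test case. Let $\Pcal$ consist of i.i.d.\ laws, and let $\Adiv$ be the event that the sample means have no finite limit. By \cite[Theorem~4.3]{RLKR}, $\Adiv$ has a witness if the centered observations are uniformly integrable over $\Pcal$. The same paper shows that there is no witness for the family of truncated Cauchy laws, although each of them obeys the SLLN, and leaves the exact condition open.

Uniform integrability has remained the working hypothesis. Waudby-Smith, Larsson and Ramdas \cite{WLR} proved that it is necessary for Chung's distribution-uniform SLLN. Ruf and Waudby-Smith \cite{RW} derived concentration inequalities that give pathwise Marcinkiewicz--Zygmund laws and laws of the iterated logarithm (LIL), with uniformity over a family again coming from a uniformly integrable moment. Frongillo \cite{Frongillo} obtained Ville theorems in terms of $\sup_\P\P(A)$ for certain families arising from gambling protocols, and asked how they relate to $\nu$. A separate line of work studies e-processes that diverge almost surely under i.i.d.\ alternatives, rather than at every point of a set. Ram and Ramdas \cite{RamRamdas} constructed them for weakly compact nulls, and Ramdas \cite{Ramdas} characterized their existence through countably many finite-sample tests. At a fixed sample size, testability is governed by closed convex hulls. This is due to Kraft and Le Cam \cite{Kraft} in the dominated case and to Larsson, Ruf and Ramdas \cite{LRR} in general.

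\paragraph{Our contributions.} We address two questions.
\begin{enumerate}
\item Can the uniform condition $\nu(A)=0$ be replaced by one that is checked one law at a time?
\item Is having a witness the same as having probability zero under each member of some enlargement of $\Pcal$?
\end{enumerate}

The answer to the first is yes, in the full generality of \cite{RLKR}. Writing $\overline\Pcal$ for the closure of $\Pcal$ under convergence on finite-time events, we prove that
\begin{quote}
a set $A$ has a witness if and only if there are events $B_t\in\Fcal_t$ with $A\subseteq\limsup_tB_t$ and $\sum_t\Q(B_t)<\infty$ for each $\Q\in\overline\Pcal$.
\end{quote}
No bound on the sums is required. The members of $\overline\Pcal$ may be only finitely additive, but for i.i.d.\ families on a standard Borel space we can use ordinary i.i.d.\ limit laws instead, without assuming tightness.

The answer to the second question depends on the event. We single out a class of \emph{elementary} events, which contains the failure events of the classical strong laws, and prove that
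\begin{quote}
for a dominated i.i.d.\ family $\Pcal$, an elementary event has a witness if and only if it has probability zero under every member of the closed convex hull of $\Pcal$.
\end{quote}

In brief, the paper contains the following results.
\begin{itemize}
\item A composite Ville theorem with a pointwise hypothesis (Theorems~\ref{T_general} and~\ref{T_iid}), and a minimax formula for $\nu$ on elementary events (Theorem~\ref{T_minimax}).
\item The exact condition for the composite SLLN, Marcinkiewicz--Zygmund laws and LIL, for every i.i.d.\ family (Theorem~\ref{T_SLLN}). For instance, $\Adiv$ has a witness whenever all weak limits of the marginals have finite mean. For integer-valued data this is also necessary.
\item Three counterexamples. In the minimax formula one cannot allow all tail events (Proposition~\ref{P_coin}), omit the convex hull (Example~\ref{ex_mixture}), or omit domination (Proposition~\ref{P_undominated}).
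\end{itemize}

The first step of our argument comes from algorithmic randomness. Levin \cite{Levin} tests a compact class of measures by testing each member and rejecting the class once all members have been rejected; see \cite[Section~5.3]{BGHRS}. For binary sequences, Theorem~\ref{T_general} is essentially a non-effective form of this principle, applied to Solovay's Borel--Cantelli tests. The main additional ingredients are Lemma~\ref{L_no_escape}, which dispenses with compactness for i.i.d.\ data, and Lemma~\ref{L_mixture}, which produces the maximizer in the minimax formula. Standard facts about Borel sets and maps are taken from \cite{Kechris}.

\section{Screens and certificates}\label{S_tools}

Let $(\Omega,\Fcal,(\Fcal_t)_{t\in\N_0})$ be a filtered measurable space such that $\Fcal$ is generated by $\Acal=\bigcup_t\Fcal_t$. Let $\Pcal$ be a nonempty set of probability measures on $\Fcal$. We use two enlargements of $\Pcal$.

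The first, $\overline\Pcal$, is the closure of $\Pcal$ in the product space $[0,1]^\Acal$. It is compact and consists of finitely additive probabilities on $\Acal$. For sequences over a finite alphabet it is the usual weak closure.

The second is the \emph{closed convex hull} $\co\Pcal$. It consists of the countably additive probabilities on $\Fcal$ whose restriction to each $\Fcal_t$ is a total variation limit of finite mixtures of members of $\Pcal$. Any such $\Q$ satisfies $\Q(\tau\le t)\le\sup_{\P\in\Pcal}\P(\tau<\infty)$ for all $t$ and all stopping times $\tau$. Hence
\begin{equation}\label{eq:weak_duality}
\Q(A)\le\nu(A)\qquad\text{for all }\Q\in\co\Pcal\text{ and }A\in\Fcal.
\end{equation}

\subsection{Testing each law separately}

\begin{definition}
A \emph{screen of level $\alpha$} assigns to each $\P\in\Pcal$ a stopping time $\sigma_\P$ with $\P(\sigma_\P<\infty)\le\alpha$, in such a way that for each $t$ there are only countably many distinct events $\{\sigma_\P\le t\}$. A sequence $(\P_n)$ in $\Pcal$ \emph{passes} the screen at $\omega$ if $\sigma_{\P_n}(\omega)\to\infty$.
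\end{definition}

The countability requirement is what lets us avoid any measurability assumption on $\Pcal$.

\begin{lemma}\label{L_screen}
Screens have the following properties.
\begin{enumerate}
\item[(i)] Given screens $\sigma^j$ of levels $\alpha_j$, $j\in\N$, there is a screen of level $\sum_j\alpha_j$ such that any sequence passing it at $\omega$ passes every $\sigma^j$ at $\omega$.
\item[(ii)] If a screen of level $\alpha$ is not passed by any sequence at any point of $A$, then $\nu(A)\le\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\sigma_\P=\inf_j(\sigma^j_\P\vee j)$. The event $\{\sigma_\P\le t\}=\bigcup_{j\le t}\{\sigma^j_\P\le t\}$ has countably many possible values, and the union bound gives the level. The last claim follows from $\sigma_\P\le\sigma^j_\P\vee j$.

(ii) Let $\tau=\sup_{\P\in\Pcal}\sigma_\P$. Then $\{\tau\le t\}=\bigcap_\P\{\sigma_\P\le t\}$ is a countable intersection, so $\tau$ is a stopping time. Since $\tau\ge\sigma_\P$, we have $\P(\tau<\infty)\le\alpha$ for all $\P\in\Pcal$. If $\tau(\omega)=\infty$, some sequence passes at $\omega$. Thus $A\subseteq\{\tau<\infty\}$.
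\end{proof}

\subsection{Certificates of probability zero}

We next isolate two basic ways of proving that an event is null.

\begin{definition}
Let $B=(B_t)_{t\in\N}$ be an \emph{adapted sequence}, meaning that $B_t\in\Fcal_t$, and let $\Q$ be a finitely additive probability on $\Acal$. We say that $B$ \emph{excludes} $\omega$ under $\Q$ if one of the following holds:
\begin{enumerate}
\item[(E1)] $\omega\in B_t$ for infinitely many $t$, and $\sum_t\Q(B_t)<\infty$;
\item[(E2)] $\omega\in B_t$ for all $t$, and $\inf_t\Q(B_t)=0$.
\end{enumerate}
A countable set $\Bcal$ of adapted sequences \emph{certifies} $A$ under $\Q$ if each $\omega\in A$ is excluded under $\Q$ by some $B\in\Bcal$.
\end{definition}

\begin{lemma}\label{L_certificate}
For every countable set $\Bcal$ of adapted sequences and every $\alpha>0$, there is a screen of level $\alpha$ with the following property. If $(\P_n)$ passes it at $\omega$, and $\P_n(B_t)\to\Q(B_t)$ for all $B\in\Bcal$ and $t\in\N$, then no $B\in\Bcal$ excludes $\omega$ under $\Q$.
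\end{lemma}

\begin{proof}
By Lemma~\ref{L_screen}(i) it suffices to treat a single $B$, and to treat (E1) and (E2) separately.

For (E1), put $Z_t=\sum_{s\le t}\bm1_{B_s}$ and $a_t=a_t(\P)=\sum_{s\le t}\P(B_s)$, and let
\[
\sigma_\P=\inf\{t\colon Z_t\ge(1+a_t)^2/\alpha\}.
\]
The event $\{\sigma_\P\le t\}$ lies in the finite algebra generated by $B_1,\dots,B_t$. On $\{\sigma_\P<\infty\}$ the variable $W=\sum_s\bm1_{B_s}(1+a_s)^{-2}$ is at least $1/\alpha$, while
\[
\E_\P[W]=\sum_s\frac{a_s-a_{s-1}}{(1+a_s)^2}\le\int_0^\infty\frac{\d a}{(1+a)^2}=1.
\]
So this is a screen of level $\alpha$. If (E1) holds, choose $t$ with $Z_t(\omega)>(1+\sum_s\Q(B_s))^2/\alpha$. Then $\sigma_{\P_n}(\omega)\le t$ for all large $n$, and $(\P_n)$ does not pass.

For (E2), let $t(\P)$ be the first $t$ with $\P(B_t)<\alpha$. If it exists, put $\sigma_\P=t(\P)$ on $B_{t(\P)}$. In all other cases put $\sigma_\P=\infty$. This is a screen of level $\alpha$. If (E2) holds, choose $t$ with $\Q(B_t)<\alpha$. Again $\sigma_{\P_n}(\omega)\le t$ for all large $n$.
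\end{proof}

\subsection{For i.i.d.\ data no mass escapes}

By the \emph{i.i.d.\ setting} we mean the following. The state space $\Xcal$ is standard Borel, and $\Omega=\Xcal^\N$ carries the coordinate process $(X_t)$ and its natural filtration. The family is $\Pcal=\{P^\infty\colon P\in\Mcal\}$ for an arbitrary nonempty set $\Mcal$ of laws on $\Xcal$. The word \emph{law} always refers to a countably additive probability.

A \emph{kernel} is a bounded Borel function $h$ on $\Xcal^k$ for some $k\in\N$, and we write $P[h]=\int h\,\d P^k$. Indicators of events in $\Acal$ are regarded as kernels. For a countable set $\Hcal$ of kernels, define
\[
\cl_\Hcal\Mcal=\{\text{laws }Q\colon\text{there are }P_n\in\Mcal\text{ with }P_n[h]\to Q[h]\text{ for all }h\in\Hcal\}.
\]
Enlarging $\Hcal$ shrinks this set. Topologies generated by kernels go back to Le Cam and Schwartz \cite{LeCamSchwartz}.

A sequence of laws need not have a subsequence that converges in this sense. The next lemma says that it does as soon as it passes a suitable screen at a single point.

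\begin{lemma}\label{L_no_escape}
In the i.i.d.\ setting, let $\Hcal$ be a countable set of kernels and let $\alpha>0$. There is a screen of level $\alpha$ with the following property. If $(P_n^\infty)$ passes it at some point, then there is a law $Q$ such that, along a subsequence, $P_n[h]\to Q[h]$ for all $h\in\Hcal$.
\end{lemma}

\begin{proof}
Call a sequence $D=(D_j)_{j\in\N}$ of Borel subsets of some $\Xcal^k$ a \emph{chain} if $D_j\downarrow\emptyset$. Say that $(P_n)$ is \emph{tight along $D$} if $\lim_j\limsup_nP_n^k(D_j)=0$.

\textit{Step 1: screens can force tightness.} Fix a chain $D$ and $\delta,\beta\in(0,1)$. Let $d(y)<\infty$ be the number of sets $D_j$ that contain $y$, so that $D_j=\{d\ge j\}$. Let $j(P)$ be the largest $j\in\N_0$ with $P^k(d\ge j)\ge\delta$. Choose $r$ with $(1-\delta)^r\le\beta$ and, as in Wilks's tolerance limits \cite{Wilks}, consider the sample maximum
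\[
J=\max_{0\le i<r}d(X_{ik+1},\dots,X_{ik+k}).
\]
Put $\sigma_{P^\infty}=rk$ on $\{J<j(P)\}$ and $\sigma_{P^\infty}=\infty$ elsewhere. Since $P^\infty(J<j(P))\le(1-\delta)^r$, this is a screen of level $\beta$. If $(P_n^\infty)$ passes it at $\omega$, then for all large $n$ we have $j(P_n)\le J(\omega)$, that is,
\[
P_n^k(D_{J(\omega)+1})<\delta.
\]
Now take $\delta=1/2,1/3,\dots$ and apply Lemma~\ref{L_screen}(i). For any countable set of chains, we obtain a screen of level $\alpha$ such that every sequence passing it somewhere is tight along all these chains.

\textit{Step 2: countably many chains control a kernel.} By the Borel isomorphism theorem we may assume that $\Xcal$ is a compact metric space. Fix $k$. Call a kernel $h$ on $\Xcal^k$ \emph{controlled} if there is a countable set $\Dcal_h$ of chains with the following property: $P_n[h]\to Q[h]$ whenever $P_n\to Q$ weakly and $(P_n)$ is tight along every chain in $\Dcal_h$. Continuous kernels are controlled, with $\Dcal_h=\emptyset$.

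Suppose that controlled kernels $h_i$ with $|h_i|\le c$ converge pointwise to $h$. Let $\Dcal_h$ consist of the chains in $\bigcup_i\Dcal_{h_i}$ and the chains $D^l$, $l\in\N$, given by
\[
D^l_j=\Big\{\sup_{i\ge j}|h_i-h|>1/l\Big\}.
\]
If $P_n\to Q$ weakly and $(P_n)$ is tight along these chains, then comparing $h$ with $h_j$ gives
\[
\limsup_n|P_n[h]-Q[h]|\le\frac1l+2c\limsup_nP_n^k(D^l_j)+Q[\,|h-h_j|\,].
\]
Letting $j\to\infty$ and then $l\to\infty$ shows that $h$ is controlled. A class that contains the continuous functions and is closed under bounded pointwise limits contains all bounded Borel functions. So every kernel is controlled.

\textit{Step 3: conclusion.} Apply Step~1 to $\bigcup_{h\in\Hcal}\Dcal_h$. Since $\Xcal$ is compact, a sequence that passes the resulting screen has a subsequence converging weakly to a law $Q$. The subsequence is still tight along all the chains, and Step~2 applies.
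\end{proof}

\section{A composite Ville theorem without uniformity}

\subsection{Statement and proof of the pointwise version}

Our first main result needs no assumption on the filtered space or on the family.

\begin{theorem}\label{T_general}
For any $A\subseteq\Omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ has a witness.
\item[(b)] There are $B_t\in\Fcal_t$ with $A\subseteq\limsup_tB_t$ and $\sum_t\Q(B_t)<\infty$ for each $\Q\in\overline\Pcal$.
\item[(c)] Some countable set $\Bcal$ of adapted sequences certifies $A$ under each $\Q\in\overline\Pcal$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), so that $\nu(A)=0$. Choose stopping times $\tau_n$ that are finite on $A$ and satisfy $\P(\tau_n<\infty)\le2^{-n}$ for all $\P\in\Pcal$. The events $B_t=\bigcup_{n\le t}\{\tau_n\vee n=t\}$ satisfy $A\subseteq\limsup_tB_t$ and
\begin{equation}\label{eq:sum_one}
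\sum_{s\le t}\P(B_s)\le1\qquad\text{for all }t\in\N\text{ and }\P\in\Pcal.
\end{equation}
These inequalities pass to $\overline\Pcal$, which gives (b). Clearly (b) implies (c).

Assume (c), fix $\alpha>0$, and take the screen of Lemma~\ref{L_certificate}. Suppose that $(\P_n)$ passes it at some $\omega\in A$. After passing to a subsequence, $\P_n(B_t)$ converges for all $B\in\Bcal$ and $t\in\N$. By compactness, the subsequence has a cluster point $\Q\in\overline\Pcal$, and the limits must equal $\Q(B_t)$. By Lemma~\ref{L_certificate}, no $B\in\Bcal$ excludes $\omega$ under $\Q$, contrary to (c). Hence $\nu(A)\le\alpha$ by Lemma~\ref{L_screen}(ii). As $\alpha$ was arbitrary, $\nu(A)=0$ and (a) holds.
\end{proof}

Classical limit theorems concern countably additive laws, so they do not directly verify (b) or (c). For i.i.d.\ families the next result removes this obstacle.

\begin{theorem}\label{T_iid}
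In the i.i.d.\ setting, a set $A\subseteq\Omega$ has a witness if and only if there are a countable set $\Hcal$ of kernels and a countable set $\Bcal$ of adapted sequences such that $\Bcal$ certifies $A$ under $Q^\infty$ for each $Q\in\cl_\Hcal\Mcal$.
\end{theorem}

\begin{proof}
If $A$ has a witness, take $B$ as in \eqref{eq:sum_one} and $\Hcal=\{\bm1_{B_t}\colon t\in\N\}$. Then $\sum_tQ^\infty(B_t)\le1$ for all $Q\in\cl_\Hcal\Mcal$.

Conversely, let $\Hcal$ and $\Bcal$ be given. We may enlarge $\Hcal$ to contain $\bm1_{B_t}$ for all $B\in\Bcal$ and $t\in\N$. Combine the screens of Lemmas~\ref{L_certificate} and~\ref{L_no_escape} into one of level $\alpha$, and suppose that $(P_n^\infty)$ passes it at some $\omega\in A$. Lemma~\ref{L_no_escape} gives $Q\in\cl_\Hcal\Mcal$ and a subsequence along which $P_n^\infty(B_t)\to Q^\infty(B_t)$ for all $B$ and $t$. By Lemma~\ref{L_certificate}, no $B\in\Bcal$ excludes $\omega$ under $Q^\infty$, a contradiction. So $\nu(A)\le\alpha$ for every $\alpha>0$.
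\end{proof}

\begin{remark}[Exchangeability is not enough]
In general the finitely additive members of $\overline\Pcal$ cannot be ignored. Let $Y$ be $\N$-valued with infinite mean, let $Q$ be its law, and let $P_n$ be the law of $Y\wedge n$. On $\N^\N$ consider the family of the measures $\P_n=(\delta_n^\infty+P_n^\infty)/2$. Any other member of $\overline\Pcal$ gives mass at most $1/2$ to each event $\{X_1\le c\}$, so it is not countably additive. The events $B_t=\{X_t>t\}$ have summable probabilities under each $\P_n$. However, $Q^\infty(\limsup_tB_t)=1$ and $P_n\to Q$ in total variation, so $\nu(\limsup_tB_t)\ge1/2$.
\end{remark}

\subsection{Elementary events}

From now on we work in the i.i.d.\ setting. For many events the certificate in Theorem~\ref{T_iid} exists automatically.

\begin{definition}
An event $A\in\Fcal$ is \emph{elementary} if $Q^\infty(A)\in\{0,1\}$ for every law $Q$, and one countable set $\Bcal$ certifies $A$ under $Q^\infty$ for every $Q$ with $Q^\infty(A)=0$.
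\end{definition}

This notion does not depend on $\Mcal$. To obtain examples, let $\Lcal$ be the $\sigma$-algebra generated by all events $\limsup_jC_j$, where $C_j\in\sigma(X_t\colon t\in I_j)$ and the sets $I_j\subseteq\N$ are finite, nonempty and pairwise disjoint.

\begin{lemma}\label{L_block}
Every event in $\Lcal$ is elementary.
\end{lemma}

\begin{proof}
The members of $\Lcal$ are tail events, so they obey the zero--one law. Let $\Lcal'$ be the class of $A\in\Lcal$ such that both $A$ and $A^c$ are elementary.

Let $A=\limsup_jC_j$ be a generator and put $t_j=\max I_j$. Define $B_{t_j}=C_j$, and $B_t=\emptyset$ for all other $t$. If $Q^\infty(A)=0$, the second Borel--Cantelli lemma gives $\sum_tQ^\infty(B_t)<\infty$, so $B$ excludes each point of $A$ by (E1). Next, for $m\in\N$ let $B^m_t=\bigcap_{j\ge m,\,t_j\le t}C_j^c$. As $t\to\infty$ these events decrease to $\bigcap_{j\ge m}C_j^c$, and the union of these limits is $A^c$. If $Q^\infty(A^c)=0$, each point of $A^c$ is thus excluded by some $B^m$ through (E2). Hence $A\in\Lcal'$.

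The class $\Lcal'$ is closed under complements. Let $A=\bigcup_iA_i$ with $A_i\in\Lcal'$, and pool the countable sets associated with all the $A_i$ and $A_i^c$. If $Q^\infty(A)=0$, then every $A_i$ is certified, and hence so is $A$. If $Q^\infty(A^c)=0$, then $Q^\infty(A_i^c)=0$ for some $i$ by the zero--one law, and $A^c\subseteq A_i^c$ is certified. So $\Lcal'$ is a $\sigma$-algebra, and $\Lcal'=\Lcal$.
\end{proof}

\begin{theorem}\label{T_elementary}
Let $A$ be elementary. Then $\nu(A)\in\{0,1\}$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ has a witness.
\item[(b)] There is a stopping time $\tau$ such that $\sup_{P\in\Mcal}P^\infty(\tau<\infty)<1$, and $Q^\infty(\tau<\infty)=1$ for every law $Q$ with $Q^\infty(A)=1$.
\item[(c)] There is a countable set $\Hcal$ of kernels such that $Q^\infty(A)=0$ for all $Q\in\cl_\Hcal\Mcal$.
\end{enumerate}
\end{theorem}

\begin{proof}
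If $\nu(A)<1$, then (b) holds by \eqref{eq:nu}. In particular, (a) implies (b). Given (b), take $\Hcal=\{\bm1_{\{\tau\le t\}}\colon t\in\N\}$. Every $Q\in\cl_\Hcal\Mcal$ satisfies $Q^\infty(\tau<\infty)\le\sup_{P\in\Mcal}P^\infty(\tau<\infty)<1$, so $Q^\infty(A)\ne1$, and (c) follows. Theorem~\ref{T_iid} shows that (c) implies (a). Together these implications also show that $\nu(A)<1$ forces $\nu(A)=0$.
\end{proof}

\begin{remark}[From almost every sequence to every sequence]
Condition (b) asks for a test of power one, and the equivalence of (b) and (c) is a variant of \cite[Theorem~3.1]{Ramdas}. The new point is the passage to (a). A witness must also explode on those sequences in $A$ that are not typical of any i.i.d.\ law.
\end{remark}

\subsection{A minimax formula for dominated families}

We call $\Mcal$ \emph{dominated} if its members are absolutely continuous with respect to one $\sigma$-finite measure. In that case the kernels can be eliminated from the criterion.

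\begin{theorem}\label{T_minimax}
If $\Mcal$ is dominated and $A$ is elementary, then
\begin{equation}\label{eq:minimax}
\nu(A)=\max_{\Q\in\co\Pcal}\Q(A).
\end{equation}
When $\nu(A)=1$, the maximum is attained by a mixture $\int Q^\infty\pi(\d Q)$, where $\pi$ is a probability measure on $\{Q\colon Q^\infty(A)=1\}$.
\end{theorem}

The laws $Q$ in this mixture may all be singular with respect to the dominating measure; see Example~\ref{ex_mixture}. The following lemma assembles them into something absolutely continuous. It is in the spirit of Rainwater's lemma \cite{Rainwater} and of Mokobodzki's work on separating sets of measures \cite{Talagrand}. We use Mazur's lemma in the following form: if $(u_l)$ is bounded in $L^2(\lambda;\R^d)$, then some sequence $\tilde u_l\in\operatorname{conv}\{u_i\colon i\ge l\}$ converges $\lambda$-almost everywhere.

\begin{lemma}\label{L_mixture}
Let $G$ and $Y$ be standard Borel spaces, $\lambda$ a law on $Y$, and $(R_z)_{z\in G}$ a Borel family of laws on $Y$. Suppose that for every Borel $\lambda$-nullset $N$ there is $z\in G$ with $R_z(N)=0$. Then $\int R_z\,\pi(\d z)\ll\lambda$ for some law $\pi$ on $G$.
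\end{lemma}

\begin{proof}
We may assume that $Y$ is a compact metric space. We may also assume that $G=\N^\N$ and that $z\mapsto R_z$ is weakly continuous. Indeed, $G$ has a Polish topology with the same Borel sets that makes this map continuous, and it is then a continuous image of $\N^\N$ \cite[13.11 and 7.9]{Kechris}. We write $R(f)=\int f\,\d R$.

For $m=(m_1,\dots,m_n)\in\N^n$ and a Borel map $f=(f_1,\dots,f_n)\colon Y\to[0,1]^n$, put
\[
K_m=\{z\colon z_j\le m_j\text{ for all }j\le n\},\qquad
\phi_m(f,z)=\sum_{j=1}^n\big(R_z(f_j)-m_j\lambda(f_j)\big).
\]
Define
\[
v(m)=\sup_{f,N}\ \inf\{\phi_m(f,z)\colon z\in K_m,\ R_z(N)=0\},
\]
where $N$ ranges over the Borel $\lambda$-nullsets and $\inf\emptyset=\infty$. The hypothesis says that $v=0$ at the empty sequence.

\textit{Step 1: if $v(m)<1$, then $v(m_1,\dots,m_n,l)<1$ for some $l\in\N$.} Suppose not, and fix $c\in(v(m),1)$. For each $l$ there are $f^l\colon Y\to[0,1]^n$, $g^l\colon Y\to[0,1]$ and a nullset $N_l$ such that
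\begin{equation}\label{eq:step}
\phi_m(f^l,z)+R_z(g^l)-l\lambda(g^l)\ge c
\quad\text{whenever }z\in K_m,\ z_{n+1}\le l,\ R_z(N_l)=0.
\end{equation}
Since $v(m)<\infty$, some $z\in K_m$ has $R_z(\bigcup_lN_l)=0$. Inserting it into \eqref{eq:step} gives $l\lambda(g^l)\le n+1-c$ for all large $l$, so $\lambda(g^l)\to0$. By Mazur's lemma, convex combinations of the tails of $(f^l,g^l)_{l\in\N}$ converge, outside a nullset $N_0$, to a limit of the form $(f,0)$.

Let $N=\bigcup_{l\ge0}N_l$, and take any $z\in K_m$ with $R_z(N)=0$. For all large $l$, \eqref{eq:step} gives $\phi_m(f^l,z)+R_z(g^l)\ge c$. Taking the convex combinations and using bounded convergence under $R_z$ and $\lambda$, we obtain $\phi_m(f,z)\ge c$. Thus $v(m)\ge c$, a contradiction.

\textit{Step 2: reduction to a compact set.} By Step~1 there is an infinite sequence $m$ whose initial segments $m|n$ all satisfy $v(m|n)<1$. The set $K=\bigcap_nK_{m|n}$ is compact. Let $\Phi\subseteq C(K)$ consist of the functions $\phi_{m|n}(f,\cdot)$ with $n\in\N$ and $f$ continuous. Appending zeros to $f$ does not change this function, so $\Phi$ is convex.

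Fix such $n$ and $f$. For each $n'\ge n$, the inequality $v(m|n')<1$ gives $z^{n'}\in K_{m|n'}$ with $\phi_{m|n}(f,z^{n'})<1$. By a diagonal argument, a subsequence of $(z^{n'})$ converges to a point of $K$. Hence each member of $\Phi$ has minimum at most one.

\textit{Step 3: separation.} By Step~2, $\Phi$ is disjoint from the open convex set $\{u\in C(K)\colon \min_K u>1\}$. The theorems of Hahn--Banach and Riesz give a law $\pi$ on $K$ with $\int\phi\,\d\pi\le1$ for all $\phi\in\Phi$. Put $R=\int R_z\,\pi(\d z)$. Taking $f_1=\dots=f_n=g$ yields
\[
nR(g)\le1+(m_1+\dots+m_n)\lambda(g)
\]
for continuous $g\colon Y\to[0,1]$. By approximation in $L^1(R+\lambda)$, the same holds for Borel $g\colon Y\to[0,1]$. So every $\lambda$-nullset $N$ has $R(N)\le1/n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_minimax}]
By \eqref{eq:weak_duality} and Theorem~\ref{T_elementary}, we may assume that $\nu(A)=1$. Let $\lambda$ be a law dominating $\Mcal$. Let $\Ccal_k$ be the set of kernels $h\colon\Xcal^k\to[-1,1]$ with $P[h]\le0$ for all $P\in\Mcal$. Since $L^1(\lambda^k)$ is separable, $\Ccal_k$ has a countable subset $\Hcal_k$ that is dense in it for the $L^1(\lambda^k)$ distance. Consider the Borel set of laws
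\[
G=\{Q\colon Q^\infty(A)=1\text{ and }Q[h]\le0\text{ for all }h\in\textstyle\bigcup_k\Hcal_k\}.
\]

Let $N_k\subseteq\Xcal^k$ be Borel $\lambda^k$-nullsets, $k\in\N$. Condition (c) of Theorem~\ref{T_elementary} fails for $\Hcal=\bigcup_k(\Hcal_k\cup\{\bm1_{N_k}\})$, so some $Q\in\cl_\Hcal\Mcal$ has $Q^\infty(A)=1$. This $Q$ lies in $G$ and satisfies $Q^k(N_k)=0$ for all $k$. Therefore Lemma~\ref{L_mixture} applies on the disjoint union of the spaces $\Xcal^k$, with reference law $\sum_k2^{-k}\lambda^k$ and $R_Q=\sum_k2^{-k}Q^k$. It gives a law $\pi$ on $G$ such that, under $\Q=\int Q^\infty\pi(\d Q)$, each vector $(X_1,\dots,X_k)$ has a density $q_k$ with respect to $\lambda^k$.

Clearly $\Q(A)=1$. Moreover, $\int hq_k\,\d\lambda^k\le0$ for all $h\in\Hcal_k$, and hence for all $h\in\Ccal_k$ by dominated convergence. Suppose that $q_k$ were outside the closed convex hull in $L^1(\lambda^k)$ of the densities of $P^k$, $P\in\Mcal$. The Hahn--Banach theorem would give a kernel $g$ and a constant $c$ with $\sup_{P\in\Mcal}P[g]\le c<\int gq_k\,\d\lambda^k$. This is impossible, because a positive multiple of $g-c$ lies in $\Ccal_k$. Thus $\Q\in\co\Pcal$.
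\end{proof}

\subsection{A counterexample for general events}

One might hope that \eqref{eq:minimax} holds for all events, at least when $\Mcal$ is a compact parametric family. It does not, and no other family of probability measures can take the place of $\co\Pcal$. The phenomenon is related to the non-Prokhorov spaces of Davies \cite{Davies} and Preiss \cite{Preiss}.

\begin{proposition}\label{P_coin}
Let $\Mcal$ be the set of all laws on $\{0,1\}$. There is a tail event $A$ with $\nu(A)=1$ such that $\Q(A)=0$ for every probability measure $\Q$ that vanishes on the $\nu$-null events.
\end{proposition}

\begin{proof}
Let $\P_p$ be the i.i.d.\ Bernoulli$(p)$ measure, and let $T_p$ be the set of sequences with limiting frequency $p$. Enumerate the cylinder sets as $U_1,U_2,\dots$, fix a Borel bijection $p\mapsto J_p$ from $(0,1)$ onto the set of subsets of $\N$, and put $G_p=\bigcup_{i\in J_p}U_i$. Every set of the form $\{\tau<\infty\}$ equals some $G_p$.

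The set $D=\{p\in(0,1)\colon\P_p(G_p)<1\}$ is Borel. So is $\{(p,\omega)\colon p\in D,\ \omega\in T_p\setminus G_p\}$, and its section at each $p\in D$ has positive $\P_p$-measure. A Borel set whose sections have positive measure for a Borel family of laws contains the graph of a Borel map \cite[18.7]{Kechris}. So there is a Borel map $p\mapsto\omega_p\in T_p\setminus G_p$ on $D$. Let $A$ be the set of sequences whose limiting frequency $p$ exists and lies in $D$, and which differ from $\omega_p$ in finitely many places. This is a tail event.

If $A\subseteq\{\tau<\infty\}=G_p$, then $p\notin D$, since otherwise $\omega_p\in A\setminus G_p$. Thus $\P_p(\tau<\infty)=1$, which proves $\nu(A)=1$.

On the other hand, $A\cap T_p$ is countable for $p\in(0,1)$ and empty for $p\in\{0,1\}$. So $\P_p(A)=0$ for all $p$. Any closed set $F\subseteq A$ is a decreasing intersection of events $B_t\in\Fcal_t$, and $\P_p(B_t)\to0$ for all $p$. By Theorem~\ref{T_iid} and (E2), $\nu(F)=0$, and hence $\Q(F)=0$. Inner regularity gives $\Q(A)=0$.
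\end{proof}

\section{Block decompositions and the exact composite SLLN}

To apply the preceding results, it only remains to see that the strong laws are statements about events in $\Lcal$. This is a deterministic fact, and no concentration inequality is involved.

\subsection{Growth rates of partial sums}

\begin{lemma}\label{L_growth}
Let $f\colon\Xcal\to\R$ be Borel and put $S_t=\sum_{s\le t}f(X_s)$. Let $(b_t)$ be positive and nondecreasing, with $b_{2t}\ge\rho b_t$ for some $\rho>1$ and all $t$. Then $L=\limsup_t|S_t|/b_t$ is $\Lcal$-measurable. Moreover, the event that $S_t/t$ has a finite limit lies in $\Lcal$, and the limit is $\Lcal$-measurable on it.
\end{lemma}

\begin{proof}
For integers $k\ge r\ge1$, put
\[
W_{k,r}=\max_{2^k\le t<2^{k+1}}\frac{|S_t-S_{2^{k-r}}|}{b_t},\qquad L_r=\limsup_kW_{k,r}.
\]
The variable $W_{k,r}$ depends only on the coordinates strictly between $2^{k-r}$ and $2^{k+1}$. These windows are disjoint when $k$ runs through a residue class modulo $r+1$. So $\limsup_k\{W_{k,r}>c\}\in\Lcal$ for every $c$, and $L_r$ is $\Lcal$-measurable.

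Put $u_k=|S_{2^k}|/b_{2^k}$. For $t\ge2^k$ we have $|S_{2^{k-r}}|/b_t\le\rho^{-r}u_{k-r}$. Hence $|L_r-L|\le\rho^{-r}L$ wherever $L<\infty$. Conversely, suppose that $L_r<\infty$ for some $r$, so that $c=\sup_kW_{k,r}<\infty$. Then $u_k\le c+\rho^{-r}u_{k-r}$, so $(u_k)$ is bounded and $L\le c+\sup_ku_k<\infty$. Thus $L=\lim_rL_r$ everywhere, which proves the first claim.

Applying it to $f-a$ and $b_t=t$ shows that $M_a=\limsup_t|S_t/t-a|$ is $\Lcal$-measurable. A finite limit exists exactly when $\inf_aM_a=0$, and it then equals $\inf_a(a+M_a)$, where both infima are over rational $a$.
\end{proof}

\subsection{Necessary and sufficient conditions for the strong laws}

Now let $\Xcal=\R$ and $S_t=X_1+\dots+X_t$. We consider three kinds of failure event $A$, each with a set $\Gcal$ of laws.
\begin{itemize}
\item \emph{Kolmogorov.} $\Adiv$ is the event that $S_t/t$ has no finite limit, and $\Gcal$ is the set of laws with finite mean.
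\item \emph{Marcinkiewicz--Zygmund}, for $0<q<2$. $A_q$ is the event that $S_t/t^{1/q}$ does not tend to zero. The set $\Gcal$ consists of the laws with finite absolute $q$-th moment, which must also be centered if $q\ge1$.
\item \emph{Hartman--Wintner.} $A_{\mathrm{lil}}$ is the event that there is no $s\in[0,\infty)$ with
\[
\lim_{t\to\infty}\frac1t\sum_{i\le t}X_i^2=s^2\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{|S_t|}{\sqrt{2t\log\log t}}=s,
\]
and $\Gcal$ is the set of centered laws with finite variance.
\end{itemize}
In each case, the classical theorem and its converse state that $Q^\infty(A)=0$ if and only if $Q\in\Gcal$; see \cite{Kallenberg}.

\begin{theorem}\label{T_SLLN}
Let $\Mcal$ be any nonempty set of laws on $\R$, and let $(A,\Gcal)$ be one of these pairs. Then $\nu(A)\in\{0,1\}$, and $A$ has a witness if and only if
\begin{equation}\label{eq:criterion}
\cl_\Hcal\Mcal\subseteq\Gcal\quad\text{for some countable set $\Hcal$ of kernels.}
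\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[(i)] It is sufficient that the weak closure of $\Mcal$ lie in $\Gcal$.
\item[(ii)] It is necessary that the total variation closure of $\Mcal$ lie in $\Gcal$. If all members of $\Mcal$ are carried by one countable set, this is also sufficient.
\item[(iii)] If $\Mcal$ is dominated, it is necessary and sufficient that $\co\Pcal$ contain no mixture $\int Q^\infty\pi(\d Q)$ with $\pi(\Gcal)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{L_growth} and~\ref{L_block}, $A$ is elementary. So Theorem~\ref{T_elementary} gives the main claim, and Theorem~\ref{T_minimax} gives (iii). For (i), let $\Hcal$ be a countable convergence-determining set of bounded continuous functions on $\R$.

For (ii), a law $Q$ in the total variation closure has $Q^\infty\in\co\Pcal$, so necessity follows from \eqref{eq:weak_duality}. If the members of $\Mcal$ are carried by a countable set, let $\Hcal$ consist of the indicators of that set and of its points. By Scheff\'e's lemma, $\cl_\Hcal\Mcal$ is then the total variation closure.
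\end{proof}

\begin{remark}[Uniform integrability is not needed]
Suppose only that $\E_{P^\infty}|X_1-\E_{P^\infty}X_1|\le c$ for all $P\in\Mcal$. The bound $\iint|x-y|\,P(\d x)P(\d y)\le2c$ passes to weak limits, so these have finite mean, and $\Adiv$ has a witness by (i). This already contains \cite[Theorem~4.3]{RLKR}. (For bounded uncentered first moments one could instead count upcrossings, as V'yugin \cite{Vyugin} does for the ergodic theorem.) In the same way, centered families with bounded $q$-th moments have a witness for $A_q$ when $1<q<2$, and for $A_{\mathrm{lil}}$ when $q=2$.

No moment bound is necessary, however. Part (i) gives a witness for $\Adiv$ over all Gaussian laws, and over all laws supported on at most $k$ points. The criterion also separates events that look alike. The centered laws $(1-1/n)\delta_{-1}+(1/n)\delta_{n-1}$ tend to $\delta_{-1}$ in total variation, so for this family $\nu(\Adiv)=0$ but $\nu(A_1)=1$.
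\end{remark}

\begin{remark}[Infinite limits]
If $\pm\infty$ are accepted as limits, $\Adiv$ is replaced by $A=\{\liminf_tS_t/t<\limsup_tS_t/t\}$. This tail event is also elementary, so Theorem~\ref{T_SLLN} holds for it with $\Gcal=\{Q\colon Q^\infty(A)=0\}$. Indeed, for $Q\in\Gcal$ the averages tend almost surely to a constant $m\in[-\infty,\infty]$. Suppose that $\limsup_tS_t(\omega)/t>a>m$ for a rational $a$, and let $B_t$ be the event that $t$ is a strict ascending ladder epoch of the walk $S_t-at$. Then $\omega\in B_t$ for infinitely many $t$. Under $Q^\infty$ the number of these epochs is finite, hence geometrically distributed, hence integrable. So (E1) holds. The case $\liminf_tS_t(\omega)/t<m$ is symmetric.
\end{remark}

\begin{remark}[A sequential Kraft--Le Cam theorem]
Let $\Xcal$ be standard Borel, $\Mcal$ dominated, and $\Qcal$ any Borel set of laws. Give $\Xcal$ a compact metric topology, and let $A$ be the event that the empirical measures converge weakly to a member of $\Qcal$. Applying Lemma~\ref{L_growth} to a countable dense subset of $C(\Xcal)$ gives $A\in\Lcal$, and $Q^\infty(A)=\bm1_\Qcal(Q)$. By Theorems~\ref{T_elementary} and~\ref{T_minimax}, a test of $\Mcal$ with level below one and power one against $\Qcal$ exists if and only if $\co\Pcal$ contains no mixture of the measures $Q^\infty$, $Q\in\Qcal$. For dominated nulls, this turns the countable covering condition of \cite{Ramdas} into a single disjointness condition.
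\end{remark}

\subsection{The need for mixtures and for domination}

Theorem~\ref{T_SLLN} has three exact forms, for discrete, dominated and arbitrary families. We show that, already for $\Adiv$, neither of the first two extends to the next level of generality.

\begin{example}\label{ex_mixture}
We construct a countable set $\Mcal$ of compactly supported laws with Lebesgue densities that is closed in the topology of setwise convergence, hence in total variation, and yet has $\nu(\Adiv)=1$. In particular, the word ``countable'' cannot be removed from \eqref{eq:criterion}.

Let $Y$ be $\N$-valued with infinite mean, and let $\epsilon_j,\epsilon'_j$ be fair bits, all independent. For a $\{0,1\}$-valued function $g$ on finite binary words and $n\in\N\cup\{\infty\}$, let $P_{g,n}$ be the law of
\[
Y\wedge n+\sum_{j\in\N}(2\epsilon_j+\eta_j)4^{-j},\qquad
\eta_j=\begin{cases}g(\epsilon_1,\dots,\epsilon_j),&j\le n,\\ \epsilon'_j,&j>n.\end{cases}
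\]
Let $\Mcal=\{P_{g,n}\colon n<\infty\}$. The map $(g,n)\mapsto P_{g,n}$ is weakly continuous on a compact space, so every weak limit point of $\Mcal$ is some $P_{g,n}$ with $n\le\infty$. The laws $P_{g,\infty}$ are singular. A law in the setwise closure of $\Mcal$ is absolutely continuous and lies in the weak closure, so it belongs to $\Mcal$.

Now let the values of $g$ be independent fair bits, and let $\Q_n$ be the average of $P_{g,n}^\infty$ over $g$. For finite $n$ this is a finite mixture of members of $\Pcal$. Condition on the bits $\epsilon_j$ of $k$ observations. If the $k$ words $(\epsilon_1,\dots,\epsilon_n)$ are distinct, then under $\Q_\infty$ the bits $\eta_j$, $j>n$, of these observations are fair and independent of each other and of everything else, just as under $\Q_n$. So the total variation distance between $\Q_n$ and $\Q_\infty$ on $\Fcal_k$ is at most $k^22^{-n}+k\Pr(Y>n)$. Hence $\Q_\infty\in\co\Pcal$. Since each $P_{g,\infty}$ has infinite mean, \eqref{eq:weak_duality} gives $\nu(\Adiv)\ge\Q_\infty(\Adiv)=1$.
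\end{example}

Without domination, even mixtures do not suffice. The next construction adapts Blackwell's category argument \cite{Blackwell} that no Borel function identifies limits in probability. Identify the irrational numbers in $(1,\infty)$ with $\Ncal=\N^{\N_0}$ through their continued fraction expansions $x=[a_0;a_1,a_2,\dots]$. Let $\Mcal_n$ be the set of laws $P$ on $\Ncal$ such that
\[
P(a_0\le n)=1\qquad\text{and}\qquad\lim_{i\to\infty}P(a_i=n)=1.
\]
Then $\Mcal=\bigcup_n\Mcal_n$ is a Borel set of compactly supported laws on $\R$.

\begin{proposition}\label{P_undominated}
For this family $\nu(\Adiv)=1$, but $\Q(\Adiv)=0$ for every probability measure $\Q$ that vanishes on the $\nu$-null events, and in particular for every $\Q\in\co\Pcal$.
\end{proposition}

\begin{proof}
\textit{Step 1: $\Q(\Adiv)=0$.} We have $\Q(X_1\in\Ncal)=1$. By Mazur's lemma, there are $u_j\in\operatorname{conv}\{1/a_i\colon i\ge j\}$ whose set of convergence $W\subseteq\Ncal$ satisfies $\Q(X_1\in W)=1$. Let $u$ be the limit on $W$. For $P\in\Mcal_n$ we have $u_j\to1/n$ in $L^1(P)$, so $u=1/n$ holds $P$-almost surely on $W$. Therefore the stopping time
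\[
\tau=\inf\{t\ge1\colon X_1\in W,\text{ and either }u(X_1)=0\text{ or }|X_t|>1+1/u(X_1)\}
\]
is almost surely infinite under every member of $\Pcal$. Thus $\Q(\tau<\infty)=0$, and $\Q$-almost every sequence is bounded. For $c\in\N$, the event that the averages of $X_t\bm1_{\{|X_t|\le c\}}$ diverge lies in $\Lcal$ and is null under every i.i.d.\ measure. It is therefore $\nu$-null by Theorem~\ref{T_elementary}. Hence $\Q(\Adiv)=0$.

\textit{Step 2: generic laws.} Fix a countable set $\Hcal$ of kernels. For each $k$ there is a dense $G_\delta$ set $G_k\subseteq\Ncal^k$ to which all $k$-variable kernels in $\Hcal$ have continuous restrictions \cite[8.38]{Kechris}. Call a law $P$ on $\Ncal$ \emph{good} if $P^k(G_k)=1$ for all $k$. We claim that, for any $n\in\N$, any $\N$-valued random variables $\xi_0,\dots,\xi_m$ on $([0,1],\Leb)$ can be extended to a sequence $\xi=(\xi_i)_{i\ge0}$ whose law $P_\xi$ is good and which satisfies $\Leb(\xi_i\ne n)\to0$.

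The extensions with $\Leb(\xi_i\ne n)\to0$ form a nonempty complete metric space $\Xi$ under the distance $\sup_i\Leb(\xi_i\ne\xi_i')$. By Baire's theorem, it suffices to show that $\{\xi\in\Xi\colon P_\xi^k(U)>1-\delta\}$ is open and dense whenever $U\subseteq\Ncal^k$ is open and dense and $\delta>0$. It is open by the portmanteau theorem.

For density, fix $\xi\in\Xi$ and $\eta>0$. Choose $l>m$ with $\Leb(\xi_i\ne n)<\eta$ for all $i\ge l$. Partition $[0,1]$ into sets $J_0,\dots,J_r$ of measure less than $\eta$ such that the word $(\xi_0,\dots,\xi_{l-1})$ is constant on each of $J_1,\dots,J_r$. Go through the ordered $k$-tuples of distinct indices in $\{1,\dots,r\}$ one at a time. At each stage, lengthen the $k$ words concerned to a common length so that the product of their cylinders lies in $U$, and pad the other words to that length with the letter $n$. At the end, continue all words with the letter $n$ forever. Let $\xi'$ equal the resulting words on $J_1,\dots,J_r$ and equal $\xi$ on $J_0$.

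At each position $i\ge l$, at most $k$ of the words have a letter other than $n$. So $\xi'\in\Xi$ lies within $(k+1)\eta$ of $\xi$. Moreover, $k$ independent uniform points fall into distinct sets among $J_1,\dots,J_r$ with probability at least $1-k^2\eta$, so $P_{\xi'}^k(U)\ge1-k^2\eta$. As $\eta$ was arbitrary, the claim follows.

\textit{Step 3: $\nu(\Adiv)=1$.} By Step~2, there is a sequence $\xi$ whose law $Q$ is good and for which $\xi_0$ has infinite mean. For each $n$, Step~2 also extends $(\xi_0\wedge n,\xi_1,\dots,\xi_n)$ to a sequence $\xi^{(n)}$ with a good law $P_n\in\Mcal_n$. Then $\xi^{(n)}\to\xi$ pointwise in $\Ncal$. Since all these laws are good, bounded convergence on $[0,1]^k$ gives $P_n[h]\to Q[h]$ for every $h\in\Hcal$. So $\cl_\Hcal\Mcal$ contains a law with infinite mean. As $\Hcal$ was arbitrary, Theorem~\ref{T_SLLN} gives $\nu(\Adiv)=1$.
\end{proof}

\section{Summary}

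The uniform condition in the composite Ville theorem can be replaced by a condition on each limit point of the family separately, and for i.i.d.\ data ordinary limit laws suffice. As a result, the classical strong laws and their converses determine exactly which i.i.d.\ families admit a witness. For dominated families, the inverse capital measure of an elementary event is its largest probability over the closed convex hull. Propositions~\ref{P_coin} and~\ref{P_undominated} show that once either hypothesis is dropped, the events with a witness need not be the common nullsets of any family of probability measures.

Two matters are not addressed here. Our witnesses come with no rate of growth. For dependent data, such as stationary sequences on a noncompact state space, we have only the criterion of Theorem~\ref{T_general}, which may involve finitely additive limits.

\begin{thebibliography}{99}

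\bibitem{BGHRS} L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas and A.~Shen, \emph{Algorithmic tests and randomness with respect to a class of measures}, Proc. Steklov Inst. Math. \textbf{274} (2011); arXiv:1103.1529.

\bibitem{Blackwell} D.~Blackwell, \emph{There are no Borel SPLIFs}, Ann. Probab. \textbf{8} (1980).

\bibitem{Davies} R.~O. Davies, \emph{A non-Prokhorov space}, Bull. London Math. Soc. \textbf{3} (1971).

\bibitem{Frongillo} R.~Frongillo, \emph{Minimax duality in game-theoretic probability}, arXiv:2512.21026 (2025).

\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kraft} C.~Kraft, \emph{Some conditions for consistency and uniform consistency of statistical procedures}, Univ. California Publ. Statist. \textbf{2} (1955).

\bibitem{LRR} M.~Larsson, J.~Ruf and A.~Ramdas, \emph{A complete characterization of testable hypotheses}, arXiv:2601.05217 (2026).

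\bibitem{LeCamSchwartz} L.~Le Cam and L.~Schwartz, \emph{A necessary and sufficient condition for the existence of consistent estimates}, Ann. Math. Statist. \textbf{31} (1960).

\bibitem{Levin} L.~A. Levin, \emph{On the notion of a random sequence}, Soviet Math. Dokl. \textbf{14} (1973).

\bibitem{Preiss} D.~Preiss, \emph{Metric spaces in which Prohorov's theorem is not valid}, Z. Wahrsch. Verw. Gebiete \textbf{27} (1973).

\bibitem{Rainwater} J.~Rainwater, \emph{A note on the preceding paper}, Duke Math. J. \textbf{36} (1969).

\bibitem{RamRamdas} A.~Ram and A.~Ramdas, \emph{Power one sequential tests exist for weakly compact $\mathcal P$ against $\mathcal P^c$}, arXiv:2604.03218 (2026).

\bibitem{Ramdas} A.~Ramdas, \emph{A complete characterization of sequential testability and change detectability in i.i.d.\ models}, arXiv:2609.05752 (2026).

\bibitem{RLKR} J.~Ruf, M.~Larsson, W.~M. Koolen and A.~Ramdas, \emph{A composite generalization of Ville's martingale theorem using e-processes}, Electron. J. Probab. \textbf{28} (2023); arXiv:2203.04485.

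\bibitem{RW} J.~Ruf and I.~Waudby-Smith, \emph{Concentration inequalities for strong laws and laws of the iterated logarithm}, arXiv:2511.00175 (2025).

\bibitem{Talagrand} M.~Talagrand, \emph{Separation of orthogonal sets of measures}, Abstracta, 9th Winter School on Abstract Analysis, Prague, 1981, 173--175.

\bibitem{Ville} J.~Ville, \emph{\'Etude critique de la notion de collectif}, Gauthier-Villars, 1939.

\bibitem{Vyugin} V.~V. V'yugin, \emph{Ergodic theorems for individual random sequences}, Theoret. Comput. Sci. \textbf{207} (1998).

\bibitem{WLR} I.~Waudby-Smith, M.~Larsson and A.~Ramdas, \emph{Distribution-uniform strong laws of large numbers}, arXiv:2402.00713 (2024).

\bibitem{Wilks} S.~S. Wilks, \emph{Determination of sample sizes for setting tolerance limits}, Ann. Math. Statist. \textbf{12} (1941).

\end{thebibliography}

\end{document}
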